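\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\wsec}{\overline{\sec}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Positive weighted curvature on exotic spheres]{Conformal changes of manifolds with density and positive weighted sectional curvature on exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a negative answer to the question of Kennard and Wylie whether a compact manifold with positive weighted sectional curvature must admit a metric of positive sectional curvature. We show that every conformal class on a homotopy sphere of dimension at least six contains a metric of positive weighted sectional curvature. This includes the exotic spheres of Hitchin, which have no metric of positive scalar curvature. The weighted curvature can be made pointwise $\delta$-pinched for any $\delta<\frac12$, so the differentiable sphere theorem of Brendle and Schoen does not extend to manifolds with density. We also show that pinching arbitrarily close to one forces the conformal class to be locally conformally flat, and that every closed $(n-k)$-connected manifold of dimension $n\geq 6$ has positive weighted $k$th intermediate Ricci curvature in every conformal class.
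\end{abstract}

\maketitle

\section{Introduction}

Positive curvature has long been known to restrict the smooth structure of a manifold. In the 1970s Hitchin \cite{Hit} showed that in every dimension $n\geq 9$ with $n\equiv 1,2 \pmod 8$ there is a homotopy sphere with no metric of positive scalar curvature. Brendle--Schoen \cite{BS} later proved that a compact manifold with pointwise strictly $\frac14$-pinched sectional curvature is diffeomorphic to a spherical space form. For recent constructions of positively curved metrics on certain exotic spheres, see \cite{Ouy} and \cite{GG}.

In this paper we show that both restrictions disappear for manifolds with density. Let $(M,g)$ be a Riemannian manifold, always connected and of dimension $n\geq 3$, and let $f$ be a smooth function on $M$. The \emph{weighted sectional curvature} of an ordered orthonormal pair $(U,V)$ is
\begin{equation}\label{eqn_wsec}
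\wsec_f(U,V)=\sec(U,V)+\Hess f(U,U)+df(U)^2 .
\end{equation}
It was introduced by Wylie \cite{Wyl}, and it arises from the curvature tensor of a torsion-free connection projectively equivalent to that of $g$ \cite{KWY}. Much of the theory of compact positively curved manifolds holds under the assumption $\wsec_f>0$, with no bound on $f$:
\begin{itemize}
\item finiteness of the fundamental group and Synge's theorem \cite{Wyl},
\item the theorems of Weinstein and Frankel, and Wilking's connectedness lemma \cite{KW}, and
\item classification results of Grove--Searle and Wilking for manifolds of large symmetry rank \cite{KW}.
\end{itemize}
The work of Kennard--Wylie \cite{KW} is motivated by the following question.\footnote{Their definition of positive weighted sectional curvature asks that either $\wsec_f>0$ for some function $f$, or $\sec(U,V)+\frac12(L_Xg)(U,U)>0$ for some vector field $X$. Our examples satisfy the first condition, which is the one used in \cite{KWY}.}

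\begin{question}
Does every compact manifold with positive weighted sectional curvature admit a metric of positive sectional curvature?
\end{question}

In dimension three the answer is yes, since the fundamental group is finite. To state our results we use the following terms.

\begin{definition}
Let $0<\delta\leq 1$. The pair $(g,f)$ is \emph{pointwise $\delta$-pinched} if $\wsec_f>0$ and
\[ \wsec_f(U,V)\geq \delta\,\wsec_f(U',V') \]
for any two orthonormal pairs at the same point. A \emph{twisted sphere} is a closed manifold that admits a Morse function with exactly two critical points.
\end{definition}

Equivalently, a twisted sphere is obtained by gluing two discs by a diffeomorphism of their boundaries. By a theorem of Smale \cite{Sma}, every homotopy sphere of dimension $n\geq 6$ is a twisted sphere. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $M$ be a twisted sphere and let $0<\delta<\frac12$. Then every conformal class on $M$ contains a metric $g$ for which there is a function $f$ such that $(g,f)$ is pointwise $\delta$-pinched. In particular, $\wsec_f>0$.
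\end{theorem}

Applied to Hitchin's spheres, this answers the question.

\begin{corollary}\label{cor_main}
In every dimension $n\geq 9$ with $n\equiv 1,2\pmod 8$ there is a closed, simply-connected manifold that has positive weighted sectional curvature but no metric of positive scalar curvature, and hence none of positive sectional curvature. The weighted curvature may be taken to be pointwise $\delta$-pinched for any $\delta\in(\frac14,\frac12)$.
\end{corollary}

\begin{remark}
The closest earlier work concerns the Bakry--\'Emery tensor $\Ric+\Hess f$, for which the corresponding question was posed by Wei--Wylie \cite{WW}. Reiser--Tripaldi \cite{RT} proved surgery theorems for positivity of this tensor, and Li \cite{Li} recently obtained positive Bakry--\'Emery Ricci curvature on homotopy spheres. Those results control a trace of the curvature, whereas Theorem \ref{thm_main} controls every plane. Because of the last term in (\ref{eqn_wsec}), Theorem \ref{thm_main} does not contain Li's result.
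\end{remark}

\begin{remark}
Homeomorphism sphere theorems for $\wsec_f$ are proved in \cite{Wyl} and \cite{KWY}. They assume global pinching conditions in which the values of $f$ appear. We make no claim that our examples satisfy those conditions.
\end{remark}

The proof adapts the approach of Jauregui--Wylie \cite{JW} to conformal changes of generalized quasi-Einstein metrics. Following Catino \cite{Cat} and Kotschwar, they rescale the metric by an exponential of the potential, which replaces $\Hess f$ by a multiple of $df\otimes df$ modulo the metric. Their problem then reduces to Brinkmann's equation $\Hess u=\frac{\Delta u}{n}h$ for the rescaled metric $h$. We take the same two steps for the inequality $\wsec_f>0$. For $h=e^{-f}g$, the curvature (\ref{eqn_wsec}) becomes the sum of the curvature of $h$, a positive definite quadratic form in $df$, and a term that vanishes exactly when $f$ solves Brinkmann's equation. Among closed manifolds only the standard sphere has a non-constant solution of that equation. However, an approximate solution is all we need, and these exist on every twisted sphere.

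The resulting pairs have the form $(e^{2\tau u}h,\,2\tau u)$ with $\tau$ large. Families of this kind characterize twisted spheres.

\begin{theorem}\label{thm_converse}
Let $u$ be a non-constant function on a closed Riemannian manifold $(M,h)$. If $(g,f)=(e^{2\tau u}h,\,2\tau u)$ satisfies $\wsec_f\geq 0$ for all sufficiently large $\tau$, then $u$ is a Morse function with exactly two critical points.
\end{theorem}

When the pinching constant is close to one, the conformal class is no longer arbitrary.

\begin{theorem}\label{thm_near_one}
For each $n\geq 5$ there are constants $\varepsilon_n, C_n>0$ with the following property. Let $(M^n,g,f)$ be closed and pointwise $(1-\varepsilon)$-pinched, where $0\leq\varepsilon\leq\varepsilon_n$. Then the Weyl tensor of every metric $h$ conformal to $g$ satisfies
\[ \int_M |W_h|^2\,dv_h\leq C_n\,\varepsilon^2\int_M|\Ric_h|^2\,dv_h . \]
In particular, if a conformal class on a closed, simply-connected $n$-manifold contains pointwise $\delta$-pinched pairs for all $\delta<1$, then it is the class of a round sphere.
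\end{theorem}

The construction also extends to intermediate curvatures. For $1\leq k\leq n-1$, we say that $(g,f)$ has \emph{positive weighted $k$th intermediate Ricci curvature} if
\[ \sum_{i=1}^k\wsec_f(U,V_i)>0 \]
for all orthonormal vectors $U,V_1,\dots,V_k$. Topological restrictions under conditions of this type were recently obtained by Xu \cite{Xu} and El-Hasan--Pro \cite{EP}. We prove the following existence result.

\begin{theorem}\label{thm_intermediate}
Suppose that a closed manifold $M^n$ admits a Morse function with no critical points of index $1,\dots,n-k$. Then every conformal class on $M$ contains a metric that has positive weighted $k$th intermediate Ricci curvature for some function $f$. In particular, this holds if $n\geq 6$ and $M$ is $(n-k)$-connected.
\end{theorem}

\begin{remark}
Three natural questions are not settled here. We do not know whether $\frac12$ is the best constant in Theorem \ref{thm_main}. We do not know whether Corollary \ref{cor_main} holds when the term $df(U)^2$ is deleted from (\ref{eqn_wsec}). Finally, our counterexamples are topological spheres, so it remains possible that every compact manifold with $\wsec_f>0$ is \emph{homeomorphic} to a positively curved one.
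\end{remark}

In section \ref{sec_concircular} we study approximate solutions of Brinkmann's equation and show that, among closed manifolds, they exist precisely on twisted spheres. Section \ref{sec_conformal} contains the conformal change formula and the proofs of Theorems \ref{thm_main} and \ref{thm_converse}. In section \ref{sec_examples} we write down explicit examples. Theorem \ref{thm_near_one} is proved in section \ref{sec_near_one}, and Theorem \ref{thm_intermediate} in section \ref{sec_intermediate}.

\section{Almost concircular functions}\label{sec_concircular}

For a function $u$ on a Riemannian manifold $(M,h)$, we write
\[ \Hess^{\circ}u=\Hess u-\frac{\Delta u}{n}\,h . \]
Solutions of $\Hess^\circ u=0$ are called \emph{concircular}. By the work of Brinkmann \cite{Bri} and Tashiro \cite{Tas}, a closed manifold with a non-constant concircular function is the standard sphere with a rotationally-symmetric metric; see also \cite[Section 2]{JW}. We relax the equation to an inequality.

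\begin{definition}
A smooth function $u$ on $(M,h)$ is \emph{almost concircular} if there is a constant $C$ such that
\begin{equation}\label{eqn_almost}
|\Hess^\circ u|\leq C\,|du| .
\end{equation}
\end{definition}

On a closed manifold this is a condition only near the critical points. To construct such functions we use the following form of the Morse lemma.

\begin{lemma}\label{lemma_morse}
Let $u_0$ be a Morse function on a closed Riemannian manifold $(M,h)$. There is a Morse function $u$, with the same critical points and indices, such that near each critical point $p$ of index $j$,
\begin{equation}\label{eqn_morse}
u=u(p)+\tfrac12\left(|y|^2-|x|^2\right)
\end{equation}
in $h$-normal coordinates $(x,y)\in\R^j\times\R^{n-j}$ centered at $p$.
\end{lemma}

\begin{proof}
Let $\mu$ be a chart centered at $p$ in which $u_0$ has the form (\ref{eqn_morse}), and let $\nu$ be a normal coordinate chart at $p$. Reversing one coordinate of $\mu$ does not change (\ref{eqn_morse}), so we may assume that $\mu^{-1}\circ\nu$ preserves orientation at $p$. By the disc theorem \cite[Chapter 8]{Hir}, the germ of $\mu^{-1}\circ\nu$ at $p$ extends to a diffeomorphism of $M$ supported in a small ball about $p$. Choose these balls to be disjoint, let $\Phi$ be the composition of the resulting diffeomorphisms, and set $u=u_0\circ\Phi$.
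\end{proof}

\begin{proposition}\label{prop_existence}
Let $u_0$ be a Morse function with exactly two critical points on a closed Riemannian manifold $(M,h)$. Then there is a function $u$ with the same critical points such that
\begin{equation}\label{eqn_strong}
|\Hess^\circ u|\leq C\,|du|^2
\end{equation}
for some constant $C$. In particular, $u$ is almost concircular.
\end{proposition}

\begin{proof}
Take $u$ from Lemma \ref{lemma_morse}. The critical points are the minimum and the maximum, so near either of them $u=u(p)\pm\frac12r^2$, where $r$ is the distance to $p$. There we have $|du|=r$ and $\Hess u=\pm h+O(r^2)$, which gives (\ref{eqn_strong}). On the rest of $M$, $|du|$ has a positive lower bound.
\end{proof}

The critical points of a non-constant concircular function are non-degenerate. We show next that this fact survives in the approximate setting.

\begin{lemma}\label{lemma_nondegenerate}
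Let $u$ be a non-constant almost concircular function on $(M,h)$. Then at each critical point, $\Hess u$ is a nonzero multiple of $h$. If $M$ is closed, then $u$ has exactly two critical points.
\end{lemma}

\begin{proof}
Write $X=\nabla u$ and $\Hess u=\psi h+E$, where $E=\Hess^\circ u$. By (\ref{eqn_almost}), $E$ vanishes at critical points. Let $A$ be the closed set where $X=0$ and $\Hess u=0$. Since $M$ is connected and $u$ is non-constant, the first claim follows if we show that $A$ is open. Fix $p\in A$, and let $r$ be the distance to $p$.

First we show that $X$ vanishes to infinite order at $p$. Otherwise, the Taylor expansion of $u-u(p)$ in normal coordinates begins with a nonzero homogeneous polynomial $P$ of degree $d\geq 3$. Then $|X|=O(r^{d-1})$, while $E$ equals the trace-free Euclidean Hessian of $P$ up to $O(r^{d-1})$. That Hessian is homogeneous of degree $d-2$, so (\ref{eqn_almost}) forces $\partial_i\partial_jP=\rho\,\delta_{ij}$ with $\rho=\frac1n\Delta P$. Taking the divergence gives $n\,d\rho=d\rho$. Thus $\rho$ is constant and $P$ has degree at most two, a contradiction.

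Next, work in a small ball about $p$, and define the smooth vector fields
\[ T=r\nabla r,\qquad Z=\frac{n+1}{2}|X|^2\,T-\langle X,T\rangle X . \]
We have
\begin{align*}
\Div\left(|X|^2T\right)&=2\psi\langle X,T\rangle+2E(X,T)+|X|^2\Div T,\\
\Div\left(\langle X,T\rangle X\right)&=(n+1)\psi\langle X,T\rangle+E(X,T)+\langle X,\nabla_XT\rangle .
\end{align*}
The terms containing $\psi$ cancel in $\Div Z$, and (\ref{eqn_almost}) gives
\[ \Div Z=nE(X,T)+\frac{n+1}{2}|X|^2\Div T-\langle X,\nabla_XT\rangle\leq C_1|X|^2 . \]
On the other hand, $\langle Z,\nabla r\rangle\geq\frac{n-1}{2}\,r|X|^2$. By the divergence theorem, the function $I(r)=\int_{B_r(p)}|X|^2$ satisfies $rI'(r)\leq C_2I(r)$ for small $r$. Hence $r^{-C_2}I(r)$ is non-increasing. It tends to zero as $r\to0$ by the previous paragraph, so $I\equiv 0$. Therefore $u$ is constant near $p$, and $A$ is open.

Now suppose $M$ is closed. We have shown that $u$ is a Morse function whose critical points have index $0$ or $n$. Since $M$ is connected and there are no critical points of index one, there is only one local minimum. Applying this to $-u$, there is only one local maximum.
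\end{proof}

\begin{remark}
Combining Proposition \ref{prop_existence} and Lemma \ref{lemma_nondegenerate}, a closed Riemannian manifold has a non-constant almost concircular function if and only if it is a twisted sphere. In contrast with the exact equation, no condition is imposed on the metric.
\end{remark}

\section{Conformal changes of the weighted sectional curvature}\label{sec_conformal}

In this section we prove Theorems \ref{thm_main} and \ref{thm_converse}. We begin by expressing (\ref{eqn_wsec}) in terms of an arbitrary metric $h$ in the conformal class of $g$. If $g=e^{2a}h$ and $(U,V)$ is $h$-orthonormal, we write
\[ S(U,V)=e^{2a}\,\wsec_f\left(e^{-a}U,e^{-a}V\right). \]
Positivity and pointwise pinching are the same conditions for $S$ as for $\wsec_f$. From now on, Hessians, norms and inner products are taken with respect to $h$ unless indicated otherwise.

\begin{proposition}\label{prop_conformal}
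Let $a$ and $b$ be smooth functions on $(M,h)$, and set $g=e^{2a}h$ and $f=a+b$. Then
\begin{equation}\label{eqn_two_functions}
\begin{split}
S(U,V)={}&\sec_h(U,V)+\Hess b(U,U)-\Hess a(V,V)\\
&+db(U)^2+da(V)^2+\langle da,db\rangle .
\end{split}
\end{equation}
In particular, if $g=e^{2\tau u}h$ and $f=2\tau u$ for a constant $\tau$, then
\begin{equation}\label{eqn_ray}
\begin{split}
S(U,V)={}&\sec_h(U,V)+\tau\left(\Hess^\circ u(U,U)-\Hess^\circ u(V,V)\right)\\
&+\tau^2\left(|du|^2+du(U)^2+du(V)^2\right).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The standard formulas for a conformal change are
\begin{align*}
e^{2a}\sec_g(U,V)&=\sec_h(U,V)-\Hess a(U,U)-\Hess a(V,V)\\
&\qquad+da(U)^2+da(V)^2-|da|^2,\\
\Hess_gf(U,U)&=\Hess f(U,U)-2\,da(U)\,df(U)+\langle da,df\rangle .
\end{align*}
The quantity $S(U,V)$ is the sum of these two expressions and $df(U)^2$. Since $b=f-a$, we have $\Hess f-\Hess a=\Hess b$ and
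\[ da(U)^2-2\,da(U)\,df(U)+df(U)^2=db(U)^2,\qquad \langle da,df\rangle-|da|^2=\langle da,db\rangle . \]
This proves (\ref{eqn_two_functions}). Taking $a=b=\tau u$ gives (\ref{eqn_ray}), because the trace part of $\Hess u$ cancels.
\end{proof}

\begin{remark}
Formula (\ref{eqn_two_functions}) is unchanged if $(a,b,U,V)$ is replaced with $(-b,-a,V,U)$. This is Wylie's symmetry $(g,f)\mapsto(e^{-2f}g,-f)$ \cite{Wyl}. The metric $h=e^{-f}g$ of (\ref{eqn_ray}) is fixed by the symmetry. It also appears in Yeroshkin's description of the two weighted connections as a dual pair \cite{Yer}.
\end{remark}

Since $U$ and $V$ are orthonormal, the coefficient of $\tau^2$ in (\ref{eqn_ray}) satisfies
\begin{equation}\label{eqn_one_two}
|du|^2\leq|du|^2+du(U)^2+du(V)^2\leq2|du|^2 .
\end{equation}
For large $\tau$ this term dominates wherever $du\neq0$. Conformal factors built from a large multiple of a function without critical points are a familiar tool on manifolds with boundary (see \cite{Yua}, for example). On a closed manifold we must also control the other two terms near the critical points.

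\subsection{Local choice of $h$}
At a critical point the curvature of $h$ has to supply the positivity. This can be arranged within any conformal class.

\begin{lemma}\label{lemma_local_h}
Let $p_1,p_2$ be distinct points of a Riemannian manifold $(M,h_0)$. There are a metric $h$ conformal to $h_0$ and a constant $\kappa>0$ such that $\kappa\leq\sec_h\leq2\kappa$ on a neighborhood of $\{p_1,p_2\}$.
\end{lemma}

\begin{proof}
Choose a smooth function $\rho$ that equals half the squared $h_0$-distance to $p_i$ near each $p_i$, and set $h=e^{-2L\rho}h_0$. At $p_i$ we have $\rho=0$, $d\rho=0$ and $\Hess_{h_0}\rho=h_0$, so
\[ \sec_h=\sec_{h_0}+2L\qquad\text{at }p_i . \]
For large $L$ these curvatures lie in the open interval $(\frac32L,3L)$. The lemma follows by continuity, with $\kappa=\frac32L$.
\end{proof}

\subsection{Global form of $g$}
The next lemma gives an estimate that is uniform up to the critical points.

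\begin{lemma}\label{lemma_global}
Let $u$ be a function on a closed manifold $(M,h)$ that satisfies (\ref{eqn_strong}). Suppose that $0<\kappa\leq\sec_h\leq2\kappa$ on an open set $\Omega$ containing the critical points of $u$. If $0<\delta<\frac12$, then $(e^{2\tau u}h,\,2\tau u)$ is pointwise $\delta$-pinched for all sufficiently large $\tau$.
\end{lemma}

\begin{proof}
By (\ref{eqn_strong}), the middle term of (\ref{eqn_ray}) is at most $2C\tau|du|^2$ in absolute value. Since $du$ does not vanish on the compact set $M\setminus\Omega$, there is a constant $C'\geq0$ with $|\sec_h|\leq C'|du|^2$ on that set. Let $c(\tau)=2C\tau+C'$, and let $\chi$ equal $\kappa$ on $\Omega$ and $0$ elsewhere. Then (\ref{eqn_ray}) and (\ref{eqn_one_two}) give
\[ \chi+\left(\tau^2-c(\tau)\right)|du|^2\;\leq\;S(U,V)\;\leq\;2\chi+\left(2\tau^2+c(\tau)\right)|du|^2 \]
at every point and for every orthonormal pair. Because $\delta<\frac12$, for large $\tau$ we have
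\[ \tau^2-c(\tau)\geq\delta\left(2\tau^2+c(\tau)\right). \]
For such $\tau$ the lower bound for $S$ is at least $\delta$ times the upper bound. It is also positive, since $\chi$ and $du$ have no common zero.
\end{proof}

We can now prove the first three results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $u_0$ be a Morse function on $M$ with exactly two critical points $p_1,p_2$. By Lemma \ref{lemma_local_h}, the given conformal class contains a metric $h$ with $0<\kappa\leq\sec_h\leq2\kappa$ near these points. For this $h$, Proposition \ref{prop_existence} gives a function $u$ that satisfies (\ref{eqn_strong}) and has $p_1,p_2$ as its only critical points. By Lemma \ref{lemma_global}, we may take $g=e^{2\tau u}h$ and $f=2\tau u$ with $\tau$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
In each of these dimensions there is a homotopy sphere with no metric of positive scalar curvature \cite{Hit}. It is a twisted sphere \cite{Sma}, so Theorem \ref{thm_main} applies.
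\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
Suppose $\wsec_f\geq0$ for $\tau\geq\tau_0>0$, and let $K>0$ be an upper bound for $\sec_h$. Fix a point, and let $U$ and $V$ be orthonormal eigenvectors for the smallest and largest eigenvalues of $\Hess u$, respectively. Let $\omega\geq0$ be the difference of these eigenvalues. By (\ref{eqn_ray}) and (\ref{eqn_one_two}),
\[ \omega\leq\frac{K}{\tau}+2\tau|du|^2\qquad\text{for all }\tau\geq\tau_0 . \]
If $du=0$, we let $\tau\to\infty$ and get $\omega=0$. Otherwise we take $\tau=\tau_0+|du|^{-1}$. In both cases
\[ \omega\leq\Big(K+2+2\tau_0\max_M|du|\Big)|du| . \]
Since $|\Hess^\circ u|\leq\sqrt n\,\omega$, the function $u$ is almost concircular, and Lemma \ref{lemma_nondegenerate} completes the proof.
\end{proof}

\section{Examples}\label{sec_examples}

If the conformal class is not prescribed, the metrics of Theorem \ref{thm_main} can be written down directly.

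\begin{example}
Let $\Sigma$ be obtained by gluing two $n$-discs by a diffeomorphism $\theta$ of $S^{n-1}$. Choose a smooth path of metrics $\gamma_t$ on $S^{n-1}$, $0\leq t\leq\pi$, that equals the unit round metric $g_{S^{n-1}}$ near $t=0$ and equals $\theta^*g_{S^{n-1}}$ near $t=\pi$. A convex combination will do; no curvature condition is needed. Then
\[ h=dt^2+\sin^2(t)\,\gamma_t \]
is a smooth metric on $\Sigma$ with curvature one near both poles. The function $u=-\cos t$ satisfies
\[ \Hess u=\cos(t)\,h+\tfrac12\sin^3(t)\,\frac{\partial\gamma_t}{\partial t}. \]
Thus $u$ is concircular near its two critical points, and (\ref{eqn_strong}) holds. By Lemma \ref{lemma_global}, for each $\delta<\frac12$ the pair
\[ g=e^{-2\tau\cos t}\left(dt^2+\sin^2(t)\,\gamma_t\right),\qquad f=-2\tau\cos t \]
is pointwise $\delta$-pinched when $\tau$ is large.
\end{example}

The next example is the local model for these pairs away from the poles, and it accounts for the constant $\frac12$.

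\begin{example}
Let $h=dt^2+g_{\R^{n-1}}$, $u=t$ and $\tau=1$. In the variable $s=e^t$,
\[ g=ds^2+s^2g_{\R^{n-1}},\qquad e^f=s^2 . \]
The sectional curvatures of this cone fill the interval $[-s^{-2},0]$, and
\[ \Hess_gf+df\otimes df=s^{-2}\Hess_g(s^2)=2s^{-2}g . \]
Hence the values of $\wsec_f$ fill $[s^{-2},2s^{-2}]$, in agreement with (\ref{eqn_ray}).
\end{example}

\begin{example}
Theorem \ref{thm_main} also has content on the standard sphere. By a result of Aubin \cite{Aub}, $S^n$ carries a metric of negative scalar curvature for every $n\geq3$. Its conformal class contains no metric of nonnegative scalar curvature, but it contains pointwise $\delta$-pinched pairs for every $\delta<\frac12$.
\end{example}

\begin{example}
In the round conformal class, the pinching constant can equal one with $f$ non-constant. Let $g=dt^2+\sin^2(t)g_{S^{n-1}}$ and $e^f=c-\cos t$, where $c>1$. Then $\Hess_g(e^f)=\cos(t)\,g$, so
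\[ \wsec_f(U,V)=\frac{c}{c-\cos t} \]
for every orthonormal pair. Letting $c\to1$, we see that pointwise pinching gives no bound on the oscillation of $f$.
\end{example}

\section{Pinching close to one}\label{sec_near_one}

In this section we prove Theorem \ref{thm_near_one}. Integrals are taken over a closed manifold $(M,h)$, and $C$ denotes a constant depending only on $n$, which may change from line to line. For a positive function $w$, we define a vector field $Y$, a function $\psi$ and a trace-free tensor $E$ by
\begin{equation}\label{eqn_YE}
Y=\frac{\nabla w}{w},\qquad\frac{\Hess w}{w}=\psi h+E .
\end{equation}
The first step is to estimate $Y$ and $\psi$ by the failure of $w$ to be concircular.

\begin{lemma}\label{lemma_integral}
If $n\geq5$, then
\[ \int\left(\psi^2+|Y|^4\right)\leq C\int\left(|E|^2+|\Ric_h|^2\right). \]
\end{lemma}

\begin{proof}
Let $q=|Y|^2$. We have $\nabla Y=\psi h+E-Y\otimes Y$ and $\Div Y=n\psi-q$. Integrating $\Div(qY)$ gives
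\[ \int\left((n+2)\psi q-3q^2+2E(Y,Y)\right)=0 . \]
Since $Y$ is a gradient, the Bochner formula gives $\int\left((\Div Y)^2-|\nabla Y|^2\right)=\int\Ric_h(Y,Y)$, that is,
\[ \int\left(n(n-1)\psi^2-2(n-1)\psi q-|E|^2+2E(Y,Y)-\Ric_h(Y,Y)\right)=0 . \]
Subtracting $\frac{2(n-1)}{n+2}$ times the first identity from the second, we obtain
\begin{multline*}
(n-1)\int\left(n\psi^2-4\psi q+\frac{6}{n+2}\,q^2\right)\\
=\int\left(|E|^2+\Ric_h(Y,Y)+\frac{2(n-4)}{n+2}E(Y,Y)\right).
\end{multline*}
The quadratic form in $(\psi,q)$ on the left is positive definite, because $\frac{6n}{n+2}>4$ when $n>4$. The integrand on the right is at most $|E|^2+(|\Ric_h|+2|E|)\,q$, so the lemma follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_near_one}]
Write $g=e^{2a}h$ and $b=f-a$. Let $w_1=e^{-a}$ and $w_2=e^b$, and define $Y_i,\psi_i,E_i$ by (\ref{eqn_YE}). Then (\ref{eqn_two_functions}) becomes
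\[ S(U,V)=\sec_h(U,V)+E_2(U,U)+E_1(V,V)+\psi_1+\psi_2-\langle Y_1,Y_2\rangle . \]
Let $R$ be the scalar curvature of $h$, and let $P=\frac{1}{n-2}\left(\Ric_h-\frac Rnh\right)$. Decomposing the curvature tensor of $h$, we find
\begin{equation}\label{eqn_decomposition}
S(U,V)=\lambda+W_h(U,V,V,U)+(P+E_2)(U,U)+(P+E_1)(V,V),
\end{equation}
where
\[ \lambda=\frac{R}{n(n-1)}+\psi_1+\psi_2-\langle Y_1,Y_2\rangle . \]
The number $\lambda$ is the average of $S(e_i,e_j)$, $i\neq j$, over any orthonormal basis. It therefore lies between the minimum and the maximum of $S$ at the point. If $\varepsilon\leq\frac12$, the pinching condition gives $|S-\lambda|\leq2\varepsilon\lambda$.

Consider the linear map that sends an algebraic Weyl tensor $W$ and trace-free symmetric tensors $T_1,T_2$ to the function
\[ (U,V)\longmapsto W(U,V,V,U)+T_2(U,U)+T_1(V,V) \]
on orthonormal pairs. We claim that it is injective. Suppose the function vanishes. Summing over $V$ in an orthonormal basis of $U^\perp$ gives $(n-1)T_2=T_1$, and summing over $U$ gives $(n-1)T_1=T_2$. Thus $T_1=T_2=0$, and then $W=0$.

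As the domain of this map is finite-dimensional, (\ref{eqn_decomposition}) implies
\begin{equation}\label{eqn_pointwise}
|W_h|+|P+E_1|+|P+E_2|\leq C\varepsilon\lambda .
\end{equation}
Using the definition of $\lambda$, then Lemma \ref{lemma_integral} for $w_1$ and $w_2$, and then (\ref{eqn_pointwise}), we obtain
\[ \int\lambda^2\leq C\int\left(|\Ric_h|^2+|E_1|^2+|E_2|^2\right)\leq C\int|\Ric_h|^2+C\varepsilon^2\int\lambda^2 . \]
If $\varepsilon$ is small depending only on $n$, the last term can be absorbed into the left side. The estimate for $W_h$ now follows from (\ref{eqn_pointwise}).

For the final statement, fix $h$ in the conformal class and let $\varepsilon\to0$. Then $W_h=0$. By Kuiper's theorem \cite{Kui}, a closed, simply-connected, locally conformally flat manifold is conformally diffeomorphic to the round sphere.
\end{proof}

\begin{remark}
Fix a conformal class on an exotic sphere, and consider the supremum of those $\delta$ for which it contains a pointwise $\delta$-pinched pair. In dimensions $n\geq 6$, Theorems \ref{thm_main} and \ref{thm_near_one} show that this number lies in $[\frac12,1)$.
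\end{remark}

\section{Weighted intermediate Ricci curvature}\label{sec_intermediate}

We now allow saddle points. For this we use (\ref{eqn_two_functions}) with two different functions whose gradients make an acute angle.

\begin{lemma}\label{lemma_pair}
Suppose a closed manifold $(M^n,h)$ admits a Morse function with no critical points of index $1,\dots,n-k$. Then there are a Morse function $u$ and a smooth function $v$ such that
\begin{enumerate}
\item $\langle du,dv\rangle>0$ wherever $du\neq0$, and
\item at each critical point of $u$, for all orthonormal $U,V_1,\dots,V_k$,
\[ k\Hess u(U,U)-\sum_{i=1}^k\Hess v(V_i,V_i)\geq\frac k2 . \]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_morse}, we may assume that the Morse function $u$ has the form (\ref{eqn_morse}) in normal coordinates $(x,y)$ at each critical point. Let $r^2=|x|^2+|y|^2$, and let $r_0>0$ be so small that the closed balls of radius $r_0$ about the critical points are disjoint and lie in these charts. Since $\int_0^{r_0}r^{-1}dr$ diverges, there is a smooth function $\eta:[0,\infty)\to[0,1]$ with
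\[ \eta=1\text{ near }0,\qquad\eta=0\text{ on }[r_0,\infty),\qquad|r\eta'(r)|\leq\frac1{4k} . \]
Define
\[ v=\tfrac12u-k\,\eta(r)\,|x|^2 \]
on each ball, and $v=\frac12u$ elsewhere.

Outside the balls, (1) is clear. Inside a ball, let $D$ denote the Euclidean gradient. Then $Du=(-x,y)$ has length $r$, $|Dv|\leq3kr$, and
\[ Du\cdot Dv=\tfrac12r^2+2k\eta|x|^2-k|x|^2\eta'\,(Du\cdot Dr)\geq\tfrac14r^2 . \]
In normal coordinates $h^{ij}=\delta^{ij}+O(r^2)$, so $\langle du,dv\rangle\geq\frac14r^2-Cr^4$ with $C$ independent of $r_0$. Taking $r_0$ small proves (1).

At a critical point of index $j$ we have
\[ \Hess u=|dy|^2-|dx|^2,\qquad\Hess v=\tfrac12\Hess u-2k|dx|^2 . \]
If $j=0$, the left side of (2) equals $\frac k2$. Otherwise $j\geq n-k+1$, and
\[ \sum_{i=1}^k|dx(V_i)|^2=k-\sum_{i=1}^k|dy(V_i)|^2\geq k-(n-j)\geq1 . \]
Since $-h\leq\Hess u\leq h$ at this point, the left side of (2) is at least $-k-\frac k2+2k=\frac k2$.
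\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intermediate}]
Let $h$ be any metric in the conformal class, and take $u$ and $v$ from Lemma \ref{lemma_pair}. Set $g=e^{2\tau v}h$ and $f=\tau(u+v)$ with $\tau>0$. Applying (\ref{eqn_two_functions}) with $a=\tau v$ and $b=\tau u$, and discarding the two squares, we get
\begin{align*}
\sum_{i=1}^kS(U,V_i)\geq{}&-k\max|\sec_h|+k\tau^2\langle du,dv\rangle\\
&+\tau\Big(k\Hess u(U,U)-\sum_{i=1}^k\Hess v(V_i,V_i)\Big).
\end{align*}
The coefficient of $\tau^2$ is nonnegative everywhere. The coefficient of $\tau$ is at least $\frac k4$ on an open neighborhood $\Omega$ of the critical points of $u$. On the compact set $M\setminus\Omega$, the coefficient of $\tau^2$ has a positive lower bound and the coefficient of $\tau$ is bounded. Hence the sum is positive on all of $M$ when $\tau$ is large.

For the last statement we use Smale's theorem \cite{Sma}: a closed, simply-connected manifold of dimension $n\geq6$ has a Morse function with exactly $b_j+t_j+t_{j-1}$ critical points of index $j$. Here $b_j$ is the rank of $H_j(M;\mathbb Z)$, and $t_j$ is the minimal number of generators of its torsion subgroup. If $M$ is $(n-k)$-connected, this number vanishes for $1\leq j\leq n-k$.
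\end{proof}

We end with two applications to manifolds that are not homotopy spheres.

\begin{example}
For $m\geq2$, a connected sum of any number of copies of $S^m\times S^m$ has a Morse function with critical points of index $0$, $m$ and $2m$ only. Thus, in even dimensions $n\geq4$, positive weighted $k$th intermediate Ricci curvature gives no bound on the Betti numbers when $k=\frac n2+1$. Without a density, Reiser--Wraith \cite{RW} showed that there is no such bound for $k\geq\lfloor\frac n2\rfloor+2$ and $n\geq5$.
\end{example}

\begin{example}
When $k=n-1$, the condition in Theorem \ref{thm_intermediate} says that $F=(n-1)f$ satisfies
\[ \Ric_g+\Hess_gF+\frac1{n-1}\,dF\otimes dF>0 . \]
This is the tensor in the generalized quasi-Einstein equation of \cite{JW}, with coefficient $\alpha=\frac1{n-1}$. The $K3$ surface has a handle decomposition without $1$-handles \cite[Section 8.3]{GS}. Therefore the inequality has a solution in every conformal class on $K3$, although $K3$ is spin with nonzero signature and so has no metric of positive scalar curvature.
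\end{example}

\end{document}
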